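\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\newcommand{\G}{\mathsf{G}}
\newcommand{\z}{\hat z}

\begin{document}
\title{\bf\Large Classification of integrable $D1$ branes over homogeneous Newton-Cartan geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the classically integrable $D1$ branes on 4D backgrounds that reduce, along a null isometry, to a left invariant torsional Newton-Cartan geometry on $SU(2)$. With arbitrary invariant NS-NS and RR three-form fluxes, the dynamics depends on eight parameters up to scale. Exactly two classes are integrable: the axisymmetric backgrounds, and a new triaxial family with a critical two-form. We give Lax connections for both classes, and the classical $r$-matrix for the new one. On every other background we prove that rigid wound branes obeying the Virasoro constraints have no additional meromorphic first integral. The Newton-Cartan $D0$ brane, in contrast, is solvable throughout the family.
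\end{abstract}

\section{Overview and Motivation}

A Lorentzian spacetime with a null Killing vector defines a torsional Newton-Cartan (TNC) geometry in one dimension less. This is one of the main sources of target spaces for nonrelativistic strings \cite{HHO,GHKO}. Integrability in nonrelativistic string theory is reviewed in \cite{FN}, and a recent development is \cite{Ban}.

The question for $D$ branes was taken up by Roychowdhury \cite{Roy}. He argued that the $D1$ brane is integrable on one 4D background with a null isometry, and that the same holds for the TNC $D0$ brane obtained by double null reduction. That background is locally $R\times S^3$ with a closed $B$ field. The evidence consists of solvable normal variational equations (NVEs) and a connection on a slice of constant null coordinate. Solvable NVEs are only a necessary condition, and the parameter of that connection is the electric flux, which the solution fixes. Lax connections with a free spectral parameter were constructed by Kluso\v{n} for $D1$ branes on group manifolds with bi-invariant metric and fluxes \cite{Klu}.

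For less symmetric metrics the known results concern strings. The triaxial $SU(2)$ chiral model is integrable without flux \cite{Che,KS}. The axisymmetric one remains integrable with a Wess-Zumino term and under TsT and $O(d,d)$ transformations \cite{KOY,DMV,DHKM,ORSY}. The closest recent work is by Le Meur and Seibold \cite{LS}. Using a Lax ansatz and the tree level $S$-matrix, they find that within a family of backgrounds on $SU(1,1)\times SU(2)$ a triaxial metric tolerates no NS-NS flux.

We solve the problem for all invariant backgrounds on $SU(2)\times R$ whose $R$ direction is null. The answer is a necessary and sufficient condition, and the proof of necessity assumes no form for a Lax connection. One integrable class is axisymmetric and contains the example of \cite{Roy}. It is of the known trigonometric type, and there we only add a formula that covers all its members. The other class is triaxial and carries a nonzero three-form flux. To our knowledge, both this class and the classification are new.

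Section 2 contains the statement and its proof, followed by the $D0$ branes. Section 3 collects some consequences and the limits of the result.

\section{Road to the classification}

\subsection{The criterion: A review}

The standard test of integrability for a string or brane uses a consistent truncation to finitely many degrees of freedom \cite{BPZ,ST}. A Lax connection built from the currents reduces to a Lax equation, whose spectral invariants are first integrals. If the truncation has no first integral beyond the constraints and the obvious charges, the model is non-integrable.

We apply this test to rigid branes wound along an orbit of the symmetry group. Their equations are of Kirchhoff type. The non-integrability theorems of \cite{KO,Bor} for Kirchhoff's equations concern a positive definite kinetic energy and an unconstrained energy level. Here the kinetic matrix has rank two and the energy must vanish, so we give a separate proof. Its idea goes back to Poincar\'e, Kozlov and Ziglin \cite{Koz,Zig}: near an integrable limit, a single valued first integral forces certain residues in complex time to vanish.

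\subsection{Relativistic $D1$ branes}

Write $g^{-1}dg=e^aT_a$ for $g\in SU(2)$, with $[T_a,T_b]=\epsilon_{abc}T_c$. We identify $\mathfrak{su}(2)$ with $R^3$ and set $\z=(0,0,1)$. Consider a Lorentzian metric on $SU(2)\times R_u$, invariant under left translations and shifts of $u$, with $\partial_u$ null. A rotation of the frame and a rescaling of $u$ bring it to the form
\begin{equation}
ds^2=2e^3(du-m\cdot e)+I_1(e^1)^2+I_2(e^2)^2,\qquad I_1,I_2>0,\quad m\in R^3 .
\label{metric}
\end{equation}
The TNC geometry has clock form $e^3$ and mass gauge field $m\cdot e$. We use the notation
\begin{equation}
a_i=\frac1{I_i},\quad \Delta=I_1-I_2,\quad I_3=-2m_3,\quad v\cdot\G v=I_1v_1^2+I_2v_2^2-2v_3\,m\cdot v ,
\end{equation}
where $i=1,2$ and $\G$ is symmetric. Every invariant three-form is closed and can be written as
\begin{equation}
dB=k\,e^1\wedge e^2\wedge e^3+d\,(du\wedge b\cdot e),\qquad k\in R,\quad b\in R^3 .
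\label{flux}
\end{equation}

The background of \cite{Roy} belongs to this family. In its coordinates put $v=t+\psi/2$, $e^3=2dv-\cos\theta\,d\varphi$ and $u=\mathfrak u/2-v/4$. Then $I_1=I_2=\frac14$, $m=-\frac18\z$ and $k=b=0$.

\subsubsection{The world-volume theory}

The $D1$ action is
\begin{equation}
S=-T_1\int d\tau d\sigma\sqrt{-\det(G+\mathcal F)}+T_1\int C,\qquad \mathcal F=B^{NS}+l_s^2\,d\mathfrak a ,
\end{equation}
where $G$ is the induced metric. Both $dB^{NS}$ and $dC$ are of the form (\ref{flux}). Invariance makes the dilaton and the axion constant, and we have absorbed them in $T_1$ and $C$.

Since $-\det(G+\mathcal F)=-\det G-\mathcal F_{\tau\sigma}^2$, the gauge field equation says that
\[
\Pi=\frac{\mathcal F_{\tau\sigma}}{\sqrt{-\det G-\mathcal F_{\tau\sigma}^2}}
\]
is constant. As is well known \cite{Sch}, the remaining equations then follow from
\begin{equation}
S_\Pi=T_1\sqrt{1+\Pi^2}\Big(-\int d\tau d\sigma\sqrt{-\det G}+\int B\Big),\qquad B=\frac{\Pi B^{NS}+C}{\sqrt{1+\Pi^2}} .
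\label{SPi}
\end{equation}
From now on $k$ and $b$ refer to this effective two-form. Rescaling the action together with $u$ multiplies $(I_1,I_2,m,k)$ by a common factor and leaves $b$ fixed.

\subsubsection{Equations of motion}

We use conformal gauge, with $\partial_\pm=\partial_\tau\pm\partial_\sigma$, and define
\[
\omega=g^{-1}\partial_\tau g,\quad \gamma=g^{-1}\partial_\sigma g,\quad X=\omega+\gamma,\quad Y=\omega-\gamma,\quad p=\z-b,\quad q=\z+b .
\]
Apart from the Wess-Zumino term, the Lagrangian is $\frac12[X\cdot\G Y+(p\cdot Y)\partial_+u+(q\cdot X)\partial_-u]$. With $N_+=\G X+p\,\partial_+u$ and $N_-=\G Y+q\,\partial_-u$, the equations of motion are
\begin{align}
\mathcal E\equiv\partial_-N_++\partial_+N_-+Y\times N_++X\times N_-+k\,X\times Y&=0,\label{eom}\\
\partial_+(p\cdot Y)+\partial_-(q\cdot X)&=0.\label{ueq}
\end{align}
The currents also obey the Maurer-Cartan identity
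\begin{equation}
\partial_+Y-\partial_-X+X\times Y=0 .
\label{MC}
\end{equation}

\subsubsection{Rigid branes and the main result}

A rigid brane is a configuration $g=e^{\sigma\Gamma}h(\tau)$, $u=w\sigma+u_0(\tau)$, with constant $\Gamma$ and $w$. Its currents depend only on $\tau$, so the truncation is consistent. Since integrability is a property of the local equations, we treat $\Gamma$ and $w$ as continuous parameters. Define $M$ and $P$ by
\begin{equation}
\pi\equiv\G\omega+\dot u\,\z=M-k\gamma+wb,\qquad \pi_u\equiv\omega_3=P-b\cdot\gamma .
\label{mom}
\end{equation}
Equations (\ref{eom})--(\ref{MC}) become
\begin{gather}
\dot M=M\times\partial_MH+\gamma\times\partial_\gamma H,\qquad\dot\gamma=\gamma\times\partial_MH,\qquad\dot P=\dot w=0,\label{kir}\\
H=\tfrac12\sum_ia_i(\pi_i+m_i\pi_u)^2+\pi_u(\pi_3+m_3\pi_u)+\tfrac12\gamma\cdot\G\gamma+w\gamma_3 .\label{H}
\end{gather}
Here $\partial_MH=\omega$ and $\partial_PH=\dot u$. The system is Hamiltonian for the brackets $\{M_a,M_b\}=-\epsilon_{abc}M_c$ and $\{M_a,\gamma_b\}=-\epsilon_{abc}\gamma_c$. The Virasoro constraints are
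\begin{equation}
H=0,\qquad M\cdot\gamma-k\gamma^2+Pw=0 .
\label{vir}
\end{equation}

Let $\mathcal V\subset\mathbb C^8$ be the variety (\ref{vir}) in the variables $(M,\gamma,P,w)$. It is irreducible, because in the variables $(X,\partial_+u)$ and $(Y,\partial_-u)$ it is a product of two null cones. An \emph{additional integral} is a first integral on $\mathcal V$ that is functionally independent of $\Phi=(P,w,\gamma^2)$. Meromorphic will mean a ratio of entire functions.

\begin{theorem}
Consider the $D1$ brane with electric flux $\Pi$ on the background (\ref{metric}), (\ref{flux}), and the two classes
\begin{align*}
\text{\rm(A)}\quad&I_1=I_2,\quad m_1=m_2=0,\quad b_1=b_2=0;\\
\text{\rm(B)}\quad&\G=\diag(I_1,I_2,I_1+I_2),\quad k=0,\quad b=\pm\z .
\end{align*}
In these classes the full equations of motion have a Lax representation with a free spectral parameter, and rigid branes have an additional polynomial integral. Outside these classes rigid branes have no additional meromorphic integral.
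\end{theorem}

\subsection{Obstructions to integrability}

A background outside class (A) falls into one of three cases:
\begin{itemize}
\item[I.] $I_1\ne I_2$;
\item[II.] $I_1=I_2$ and $(m_1,m_2)\neq0$;
\item[III.] $I_1=I_2$, $m_1=m_2=0$ and $(b_1,b_2)\ne0$.
\end{itemize}
We assume that an additional meromorphic integral exists. We shall show that case I reduces to (B), and that cases II and III are impossible.

\subsubsection{Restriction to a null leaf}

The first step is a form of Ziglin's lemma \cite{Zig}.

\begin{lemma}\label{l1}
Let $\mathcal Z$ be an irreducible component of a fibre of $\Phi$ on $\mathcal V$. Suppose it contains a point with $\gamma\ne0$ that is not an equilibrium. Then $\mathcal Z$ carries a nonconstant meromorphic first integral.
\end{lemma}

\begin{proof}
The components of $\Phi$ and the second constraint in (\ref{vir}) are Casimirs. Their differentials are independent when $\gamma\neq0$, and $dH$ is independent of them away from equilibria. So near the given point $z$ we have local coordinates $(\Phi,y)$ on $\mathcal V$.

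As $\mathcal V$ is irreducible, the additional integral $F$ depends on $y$. The same is true of its restriction to the preimage of a generic line $\Phi(z)+sv$. Expand this restriction as $\sum_ns^nF_n(y)$, and let $F_j$ be the first nonconstant coefficient. The first integral $s^{-j}(F-\sum_{n<j}s^nF_n)$ restricts to $F_j$ on $\mathcal Z$. This restriction is again a ratio of entire functions, by l'H\^opital's rule applied with a polynomial vector field that is tangent to the preimage and generically transverse to $\mathcal Z$.
\end{proof}

We use the fibres $\Phi=(1,0,0)$ and $\Phi=(0,1,0)$. On both, $\gamma^2=M\cdot\gamma=0$, so that
\begin{equation}
M\times\gamma=i\rho\gamma,\qquad\rho^2=M^2\equiv2K .
\label{eig}
\end{equation}
For any vector put $v^\pm=v_1\pm iv_2$. Then
\[
(v\times v')^\pm=\pm i(v_3v'^\pm-v^\pm v'_3),\qquad(v\times v')_3=\tfrac i2(v^+v'^--v^-v'^+).
\]
We solve (\ref{eig}) in terms of $x=M_3$, $M^-$, $\rho$ and a scale $\alpha$:
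\begin{equation}
M^+=\frac{\rho^2-x^2}{M^-},\qquad(\gamma^-,\gamma_3,\gamma^+)=\alpha\Big(M^-,\;x+\rho,\;-\frac{(x+\rho)^2}{M^-}\Big).
\label{and}
\end{equation}
The nonzero brackets are $\{M^-,x\}=iM^-$ and $\{\rho,\alpha\}=i\alpha$. Hence
\begin{equation}
\dot\rho=i\alpha\,\partial_\alpha H,\qquad\dot\alpha=-i\alpha\,\partial_\rho H,\qquad\dot x=-iM^-\partial_{M^-}H .
\label{can}
\end{equation}

Write $H=H_0+H_1+H_2$ according to the degree in $\gamma$. Let $\mathcal S$ be an irreducible component of the surface $H_0=0$ in the space of $(M,\rho)$. Where $M^-\dot x\ne0$, the equation $H=0$ gives $M^-$ as a power series in $\alpha$ with coefficients rational on $\mathcal S$. This parametrizes an open part of a component $\mathcal Z$. The integral of Lemma \ref{l1} therefore has an expansion
\begin{equation}
F=\alpha^j(F_0+\alpha F_1+\dots),
\label{Fexp}
\end{equation}
whose coefficients are single valued and meromorphic on that part of $\mathcal S$. After subtracting a constant from $F$, we may assume that $\alpha^jF_0$ is not constant. It is conserved by the \emph{unperturbed} flow, obtained by keeping only $H_0$.

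\subsubsection{Normal variational equations}

In cases I and II we take $\Phi=(1,0,0)$. Then
\begin{equation}
H_0=\tfrac12M\cdot AM+n\cdot M+\tfrac12\nu,\qquad H_1=-(k\omega+\dot u\,b)\cdot\gamma ,
\end{equation}
where $A=\diag(a_1,a_2,0)$, $n=(a_1m_1,a_2m_2,1)$ and $\nu=2m_3+\sum_ia_im_i^2$. Here $\omega$ and $\dot u$ take their unperturbed values
\[
\omega=AM+n,\qquad\dot u=M_3+2m_3+m_1\omega_1+m_2\omega_2 .
\]
The unperturbed flow consists of a null geodesic, $\dot M=M\times\omega$, and the NVE $\dot\gamma=\gamma\times\omega$. By (\ref{can}) the latter reduces to
\begin{equation}
\frac{\dot\alpha}\alpha=-i\rho\,\frac{\omega^-}{M^-} .
\label{nve}
\end{equation}
This NVE is solvable by quadratures on every background, so Kovacic's algorithm yields no obstruction from it.

The vector $M$ moves on the intersection $E_\rho$ of the sphere $M^2=\rho^2$ with the paraboloid $H_0=0$. For all but finitely many $\rho$, the completed curve $E_\rho$ has genus one, with holomorphic differential $d\tau$. In case I this holds because the affine part is generically smooth and the two quadrics meet transversally at four points at infinity. For case II it is checked in Section \ref{caseII}. In particular, the surface $H_0=0$ is irreducible and is our $\mathcal S$. Around a cycle of $E_\rho$, a solution of (\ref{nve}) is multiplied by a constant.

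\begin{lemma}\label{l2}
In cases I and II, for all but countably many $\rho$, one of these multipliers is not a root of unity.
\end{lemma}

\begin{proof}
A change of orthonormal axes multiplies $\alpha$ by a rational function on $E_\rho$. It does not affect the multipliers, so we may choose the axes freely.

First let $\nu=0$, and take the third axis along $n$. For small real $\rho$ the curve contains an oval close to the equator, on which $\dot M=M\times n+O(\rho^2)$ and $\omega^-=(AM)^-$. Thus
\[
\oint\frac{\omega^-}{M^-}\,d\tau=\frac{\pi}{|n|}\,\mathrm{tr}\big(A|_{n^\perp}\big)+O(\rho).
\]
The trace is positive, since $A\geq0$ has rank two. The multiplier is therefore a nonconstant analytic function of $\rho$. Continuation over the connected set of regular values of $\rho$ proves the claim.

Now let $\nu\ne0$, and take generic axes. We use the description of Poncelet closure by torsion points \cite{GH}. The form $d\alpha/\alpha$ is regular at infinity. Its poles are at $M^-=0$, where $\dot M^-=-ix\omega^-$, so its residues are $\rho/x=\pm1$. Hence $\alpha$ has divisor $D_+-D_-$, where $D_\pm$ is cut out by the line $\{M^-=0,\ x=\pm\rho\}$. These two lines belong to different rulings of the sphere.

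Each ruling defines an involution of $E_\rho$, which exchanges the two points where a line meets the paraboloid:
\[
\iota_\pm(M)=M-\frac{2\,\omega\cdot\gamma_{(\pm)}}{\gamma_{(\pm)}\cdot A\gamma_{(\pm)}}\,\gamma_{(\pm)} .
\]
Here $\gamma_{(\pm)}$ is the vector (\ref{and}) with $\rho\to\pm\rho$. The map $T=\iota_+\iota_-$ is the translation of $E_\rho$ by $\pm(D_+-D_-)$. If all multipliers are $d$-th roots of unity, then $\alpha^d$ is a rational function, and so $T^d=1$ on $E_\rho$. Suppose the lemma fails. Then one $d$ works for infinitely many $\rho$, and the rational map $T$ obeys $T^d=1$ on all of $\mathcal S$.

At $\rho=0$ the sphere is the null cone and $\gamma_{(\pm)}\parallel M$. A generic null line through the origin meets the paraboloid in two distinct nonzero points, unless $nn^T-\nu A$ is a multiple of the identity. That would force $m_1=m_2=0$ and $a_1=a_2$, which is excluded. At such a point $\omega\cdot M\ne0=M^2$, so $\mathcal S$ is smooth there and $\rho$ is a local coordinate. Near this point $T$ is holomorphic, preserves $\rho$, and fixes the curve $\rho=0$ pointwise. Its differential is thus unipotent, and since $T$ has finite order, $T=1$.

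Hence $\iota_+=\iota_-$. For $\rho\neq0$ the two maps move $M$ in different directions, so both must be the identity. This is false at $\rho=0$.
\end{proof}

Consequently, if $j\ne0$ and $f\not\equiv0$ is meromorphic on the curves $E_\rho$ with $\rho$ in some disc, then $\alpha^jf$ is not conserved by the unperturbed flow.

\subsubsection{The residue condition}

\begin{lemma}\label{l3}
In cases I and II, let $\widetilde K$ be a polynomial in $M,\gamma$ that equals $K$ at $\gamma=0$. Suppose that $d\widetilde K/d\tau=Q+O(\gamma^{l+1})$, with $Q$ homogeneous of degree $l\ge1$ in $\gamma$. Then $\Res Q\,d\tau=0$ at every pole of an unperturbed solution, for $\rho$ in an open set.
\end{lemma}

\begin{proof}
By Lemma \ref{l2}, $j=0$ in (\ref{Fexp}). Then $F_0$ is constant on each $E_\rho$. Over a small generic disc of values of $\rho$ we have $F_0=\phi(K)$, with $\phi$ invertible. The formal series $\phi^{-1}(F)$ is conserved, and
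\[
\phi^{-1}(F)-\widetilde K=\sum_{r\ge1}\alpha^rf_r ,
\]
with $f_r$ single valued. The time derivative of this difference is $-Q+O(\alpha^{l+1})$. If the first nonzero term had $r<l$, it would be conserved by the unperturbed flow, contrary to Lemma \ref{l2}. At order $l$ we therefore get $Q=-\frac d{d\tau}(\alpha^lf_l)$ along unperturbed solutions. Both $\alpha$ and $f_l$ are single valued around a pole.
\end{proof}

From (\ref{can}), $\dot K=i\rho(H_1+2H_2)$. The choice $\widetilde K=K$ gives the first order condition
\begin{equation}
\Res\,(k\omega+\dot u\,b)\cdot\gamma\;d\tau=0 .
\label{first}
\end{equation}
If $k=b=0$, then $H_1=0$ and the same choice gives
\begin{equation}
\Res\,\gamma\cdot\G\gamma\;d\tau=0 .
\label{second}
\end{equation}

\subsubsection{Case I}

At each of the four points at infinity $M$ has a simple pole, which we place at $\tau=0$. Write $M=\mu/\tau+\dots$ and $\omega=\Omega/\tau+\dots$. The leading equations $\Omega=A\mu$ and $\mu\times\Omega=-\mu$ give
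\begin{equation}
\Omega_1^2=\frac{I_2}\Delta,\quad\Omega_2^2=-\frac{I_1}\Delta,\quad\Omega_3=0,\quad\mu=(I_1\Omega_1,\;I_2\Omega_2,\;-\Delta\Omega_1\Omega_2).
\end{equation}
The four poles correspond to the four choices of sign for $\Omega_1$ and $\Omega_2$. Note that $\Omega^2=-1$, $\mu_3\Omega_1=-I_2\Omega_2$ and $\mu_3\Omega_2=I_1\Omega_1$.

Let $o_i$ and $c$ be the constant terms of $\omega_i$ and $M_3$. Recall that $M_i=I_i\omega_i-m_i$ and $\omega_3=1$. Since $M\times\omega=\dot M$ has no residue,
\begin{equation}
\Res M_3\omega_i=\mu_3o_i+c\,\Omega_i=I_i\Omega_i,\qquad\Delta(\Omega_1o_2+\Omega_2o_1)=m_1\Omega_2-m_2\Omega_1 .
\label{sub}
\end{equation}
Eliminating $o_i$ gives $2c=I_1+I_2+m_1\Omega_2-m_2\Omega_1$. In particular, the first two Laurent coefficients of $M$ do not depend on $\rho$.

As $\mu^-\ne0$, $\alpha$ has a finite nonzero limit $\alpha_0$ at the pole. By (\ref{and}), $\gamma-\alpha_0M$ is then a regular solution of the NVE, so its value at $\tau=0$ is parallel to $\Omega$. Equation (\ref{eig}) fixes the coefficient:
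\begin{equation}
\gamma=\alpha_0(M-i\rho\,\Omega)+O(\tau).
\label{gam}
\end{equation}

The residue (\ref{first}) is now a polynomial of degree one in $\rho$, and both of its coefficients must vanish. The coefficient of $\rho$ gives
\[
k=(n\cdot\mu)(b\cdot\Omega)=m_1b_1\Omega_1^2+m_2b_2\Omega_2^2+(m_1b_2+m_2b_1)\Omega_1\Omega_2+I_1b_2\Omega_1-I_2b_1\Omega_2 .
\]
This holds for all four choices of sign, so $k=0$ and $b=\beta\z$ for some $\beta$. The constant coefficient is then $\beta\Res\dot uM_3$. Using (\ref{sub}) and $\Res M_3^2=2c\mu_3$, we obtain
\[
\beta\,\big[\,2I_1m_1\Omega_1+2I_2m_2\Omega_2+(I_1+I_2-I_3)\mu_3\,\big]=0 .
\]
Varying the signs again shows that either $\beta=0$, or $\G=\diag(I_1,I_2,I_1+I_2)$.

In the second alternative, keeping $P$ and $w$ general,
\[
\omega=(a_1M_1,\;a_2M_2,\;P-\beta\gamma_3),\qquad\partial_\gamma H=\G\gamma+\big[\beta(I_3P-M_3-\beta I_3\gamma_3)+(1-\beta^2)w\big]\z .
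\]
Define $\widetilde K=K+\beta K_1+\beta^2K_2$, where
\begin{equation}
K_1=I_2M_1\gamma_1+I_1M_2\gamma_2+2I_1I_2P\gamma_3,\qquad K_2=\tfrac12(I_1^2\gamma_1^2+I_2^2\gamma_2^2+\Delta^2\gamma_3^2).
\label{Kt}
\end{equation}
Assume $(1-\beta^2)w=0$ and put $\chi=M_1\gamma_2-M_2\gamma_1$. Equations (\ref{kir}) give
\begin{align*}
\dot K&=M\cdot(\gamma\times\G\gamma)+\beta(I_3P-M_3-\beta I_3\gamma_3)\chi,\\
\dot K_1&=(M_3-I_3P)\chi+\beta\Delta\big[M_1\gamma_2\gamma_3+M_2\gamma_1\gamma_3+(M_3-I_3P)\gamma_1\gamma_2\big]+\beta^2\Delta I_3\gamma_1\gamma_2\gamma_3,\\
\dot K_2&=(2I_2-I_1)M_1\gamma_2\gamma_3+(I_2-2I_1)M_2\gamma_1\gamma_3+\Delta I_3(P-\beta\gamma_3)\gamma_1\gamma_2 .
\end{align*}
Since $M\cdot(\gamma\times\G\gamma)=I_1M_1\gamma_2\gamma_3-I_2M_2\gamma_1\gamma_3-\Delta M_3\gamma_1\gamma_2$, these add up to
\begin{equation}
\frac{d\widetilde K}{d\tau}=(1-\beta^2)\,M\cdot(\gamma\times\G\gamma).
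\label{Ktdot}
\end{equation}
In the first alternative, $\beta=0$, the same identity holds at $w=0$ with $\widetilde K=K$ and arbitrary $m$.

On $\mathcal Z$ the right hand side of (\ref{Ktdot}) is $i\rho(1-\beta^2)\gamma\cdot\G\gamma$. So if $\beta^2\neq1$, Lemma \ref{l3} imposes (\ref{second}). By (\ref{gam}), the term linear in $\rho$ in that residue is $-2i\rho\alpha_0^2\,\mu\cdot\G\Omega$, and
\[
\mu\cdot\G\Omega=I_1I_2+m_1I_2\Omega_2-m_2I_1\Omega_1 .
\]
The sum of this expression over the four poles is $4I_1I_2\ne0$. Hence $\beta^2=1$, and the background is in class (B).

\subsubsection{Case II}\label{caseII}

Scale to $I_1=I_2=1$ and rotate so that $m_2=0$, $m_1\ne0$. Then $\omega^\pm=M^\pm+m_1$. Put $W=x^2-\rho^2$. The curve $E_\rho$ is
\[
\omega^+\omega^-=-2(x+m_3),\qquad m_1(\omega^++\omega^-)=\mathcal P\equiv W-2x+m_1^2-2m_3 ,
\]
and on it
\[
\dot x=\tfrac i2m_1(\omega^+-\omega^-),\qquad\dot u=\tfrac12(W+m_1^2)+m_3 .
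\]
Thus $-4\dot x^2=\mathcal P^2+8m_1^2(x+m_3)$. A multiple root of this quartic obeys $m_1^2+2(x+m_3)(x-1)^2=0$, and so occurs for only finitely many $\rho$. The generic curve has genus one, as claimed earlier.

Consider the point at infinity where $\omega^-\to0$. All quantities are Laurent series in $1/x$ with coefficients polynomial in $\rho$. We order them by their total degree in $(x,\rho)$, counting $dx$ as degree one. A term of degree $r$ in a one-form then contributes a multiple of $\rho^r$ to the coefficient of $dx/x$. The leading term of $\omega^-$ is $-2m_1x/W$. Keeping the two highest degrees,
\begin{gather*}
m_1\omega^+\simeq W-2x,\qquad M^-\simeq-m_1\Big(1+\frac{2x}W\Big),\qquad\dot u\simeq\frac W2,\\
d\tau\simeq\frac{2\,dx}{iW}\Big(1+\frac{2x}W\Big),\qquad\alpha\simeq\alpha_0\Big(1+\frac{2\rho}W\Big).
\end{gather*}
The last relation is the integral of (\ref{nve}). With (\ref{and}) we find the following one-forms and their coefficients of $dx/x$:
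\begin{align*}
\dot u\,\gamma^+d\tau&\simeq-\frac{i\alpha_0}{m_1}(x+\rho)^2\Big(1+\frac{2\rho}W\Big)dx&&\longrightarrow\quad-\frac{4i\alpha_0}{m_1}\rho^2+O(\rho),\\
\dot u\,\gamma_3\,d\tau&\simeq-i\alpha_0(x+\rho)\Big(1+\frac2{x-\rho}\Big)dx&&\longrightarrow\quad-4i\alpha_0\rho+O(1),\\
\omega\cdot\gamma\,d\tau&\simeq i\alpha_0\Big(1+\frac{2x}{(x-\rho)^2}\Big)dx&&\longrightarrow\quad2i\alpha_0 .
\end{align*}
The form $\dot u\,\gamma^-d\tau$ contributes at most $O(\rho)$. The $\rho^2$ term of (\ref{first}) therefore gives $b^-=0$, and so $b_1=b_2=0$ because $b$ is real. The remaining terms give $b_3=0$ and then $k=0$.

Now (\ref{second}) applies. The part of $\gamma\cdot\G\gamma$ of highest degree is $-m_1\gamma^+\gamma_3$. It contributes the form
\[
2i\alpha_0^2\,\frac{(x+\rho)^2}{x-\rho}\,dx\quad\longrightarrow\quad8i\alpha_0^2\rho^2 ,
\]
which no term of lower degree can cancel. Case II is impossible.

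\subsubsection{Case III}

Here the geodesic flow is axisymmetric, and we use the fibre $\Phi=(0,1,0)$ instead. Scale to $I_1=I_2=1$ and rotate so that $b_2=0$, $b_1\ne0$. Then
\[
H_0=\tfrac12(M^++b_1)(M^-+b_1),\qquad H_1=-k\,\omega\cdot\gamma-(x+b_3)\,b\cdot\gamma+\gamma_3 .
\]
Take for $\mathcal S$ the component $M^-=-b_1$. With $s^2=\rho^2-b_1^2$, the unperturbed flow has
\[
\omega^-=\omega_3=0,\qquad b_1\omega^+=x^2-s^2,\qquad\dot x=\tfrac i2(x^2-s^2).
\]

Solve $H=0$ as $\log M^-=\mathcal K(x,\rho,\alpha)$. By (\ref{can}),
\[
\frac{d\rho}{dx}=\alpha\,\partial_\alpha\mathcal K,\qquad\frac{d\alpha}{dx}=-\alpha\,\partial_\rho\mathcal K,\qquad\mathcal K=\log(-b_1)+\alpha f+O(\alpha^2),\qquad\alpha f=\frac{2H_1}{x^2-s^2}.
\]
At $x=\pm s$ we have $\omega=0$ and $b_1^2=(\rho+x)(\rho-x)$, so (\ref{and}) gives $b\cdot\gamma=\alpha(x+\rho)(x+b_3)$. The residues of $f\,dx$ at these two points are therefore
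\begin{equation}
h_\pm(\rho)=\pm\frac{\rho\pm s}s\,\big[1-(b_3\pm s)^2\big].
\end{equation}

Conservation of (\ref{Fexp}) requires $F_0=F_0(\rho)$ and, at the next order,
\[
\partial_xF_1+fF_0'-jF_0\,\partial_\rho f=0 .
\]
Integrating around $x=\pm s$ gives $F_0'h_\pm=jF_0h_\pm'$. If $j=0$, then $F_0'\ne0$ and $h_\pm\equiv0$. If $j\ne0$, then $h_+/h_-$ is constant. Neither is true: as $\rho\to\infty$ with $s\sim\rho$, we have $h_+\sim-2\rho^2$ and $h_-\to b_1^2/2$. Case III is impossible, which proves the last statement of the theorem.

\subsection{Lax pairs and integrability}

We return to the full equations (\ref{eom})--(\ref{MC}). For a connection $L_\pm$, write $\mathcal R=\partial_+L_--\partial_-L_++L_+\times L_-$ for its curvature, and put $L_\sigma=\frac12(L_+-L_-)$.

\subsubsection{The flat connection in class (A)}

Scale to $I_1=I_2=1$, and let $p=1-b_3$ and $q=1+b_3$ now denote numbers. Define $\mathcal J=(X\times Y)_3$ and
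\[
R_+=\tfrac12\big[(I_3-k)X_3+p\,\partial_+u\big],\qquad R_-=\tfrac12\big[(I_3+k)Y_3+q\,\partial_-u\big].
\]
Equation (\ref{ueq}) and the third components of (\ref{eom}) and (\ref{MC}) give
\[
\partial_-X_3=\tfrac p2\mathcal J,\qquad\partial_+Y_3=-\tfrac q2\mathcal J,\qquad\partial_+\partial_-u=-\tfrac14\big[2k+(p-q)I_3\big]\mathcal J .
\]
It follows that $\partial_\mp R_\pm=r_\pm\mathcal J$, with
\[
r_+=\tfrac p4(qI_3-2k),\qquad r_-=-\tfrac q4(pI_3+2k).
\]
The transverse components of (\ref{eom}) and (\ref{MC}) are equivalent to the vanishing of
\begin{align*}
\mathcal E_X&=\partial_-X^+-i\big[(R_--Y_3)X^++R_+Y^+\big],\\
\mathcal E_Y&=\partial_+Y^+-i\big[R_-X^++(R_+-X_3)Y^+\big]
\end{align*}
and of their complex conjugates.

With spectral parameter $\zeta$, set
\begin{gather}
L_+=\big(\zeta\Lambda X_1,\;\zeta\Lambda X_2,\;X_3+(\zeta-1)R_+\big),\qquad L_-=\big(\Lambda Y_1,\;\Lambda Y_2,\;Y_3+(\zeta^{-1}-1)R_-\big),\nonumber\\
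\zeta\Lambda^2=1+(\zeta-1)r_++(1-\zeta^{-1})r_- .\label{LaxA}
\end{gather}
Substitution, with the third component of (\ref{MC}), gives
\begin{align*}
\mathcal R^+&=\Lambda(\mathcal E_Y-\zeta\mathcal E_X),\\
\mathcal R_3&=(\zeta^{-1}-1)(\partial_+R_--r_-\mathcal J)-(\zeta-1)(\partial_-R_+-r_+\mathcal J).
\end{align*}
The component $\mathcal R^-$ follows from $\mathcal R^+$ by $i\to-i$. The connection is therefore flat on shell. Conversely, since $r_++r_-=-k$, flatness for all $\zeta$ implies (\ref{eom}). The remaining equation (\ref{ueq}) is a conservation law, that is, the flatness of an abelian connection.

For the background of \cite{Roy} one has $p=q=I_3=1$ and $k=0$ after scaling, and $\Lambda=(1+\zeta)/2\zeta$.

\subsubsection{The flat connection in class (B)}

The reflection $\sigma\to-\sigma$ reverses $b$, so we may take $b=-\z$. With $U=\partial_+u$, the Lagrangian is
\begin{equation}
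\tfrac12\big[I_1X_1Y_1+I_2X_2Y_2+(I_1+I_2)X_3Y_3\big]+UY_3 ,
\end{equation}
and (\ref{ueq}) reads $\partial_+Y_3=0$. Eliminating $\partial_-X$ by (\ref{MC}), we find
\begin{align*}
\tfrac12\mathcal E_1&=I_1(\partial_+Y_1+X_2Y_3)+UY_2,\\
\tfrac12\mathcal E_2&=I_2(\partial_+Y_2-X_1Y_3)-UY_1,\\
\tfrac12\mathcal E_3&=I_3\,\partial_+Y_3+\partial_-U+I_2X_1Y_2-I_1X_2Y_1 .
\end{align*}

Introduce a spectral parameter $\lambda$ through
\[
y_1^2=1+\lambda I_1,\qquad y_2^2=1+\lambda I_2,\qquad y_3=y_1y_2 .
\]
Square roots of this kind are familiar from the Lax matrices of the Steklov-Lyapunov and Rubanovsky tops \cite{Rub,Tsi}, and reflect a $\mathbb Z_2\times\mathbb Z_2$ reduction group \cite{Mik}. Define
\begin{equation}
L_+=\Big(\frac{X_1}{y_1},\;\frac{X_2}{y_2},\;\frac{X_3-\lambda U}{y_3}\Big),\qquad L_-=(y_1Y_1,\;y_2Y_2,\;y_3Y_3).
\label{LaxB}
\end{equation}
Each $y_a\mathcal R_a$ is a polynomial in $\lambda$:
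\begin{align*}
y_1\mathcal R_1&=y_1^2(\partial_+Y_1+X_2Y_3)-\partial_-X_1-(X_3-\lambda U)Y_2,\\
y_2\mathcal R_2&=y_2^2(\partial_+Y_2-X_1Y_3)-\partial_-X_2+(X_3-\lambda U)Y_1,\\
y_3\mathcal R_3&=y_3^2\,\partial_+Y_3-\partial_-(X_3-\lambda U)+y_2^2X_1Y_2-y_1^2X_2Y_1 .
\end{align*}
The terms of order $\lambda^0$ vanish by (\ref{MC}), and what remains is
\begin{equation}
y_a\mathcal R_a=\tfrac12\lambda\,\mathcal E_a+\lambda^2I_1I_2\,\delta_{a3}\,\partial_+Y_3 .
\end{equation}
Flatness for all $\lambda$ is thus equivalent to the complete equations of motion.

\subsubsection{Conserved charges}

For a closed brane, flatness makes the trace of the monodromy of $L_\sigma$ a conserved function of the spectral parameter. We now show that these charges are in involution in the new class (B).

The fields $M$ and $P=Y_3$ defined by (\ref{mom}), with $w=\partial_\sigma u$, are the canonical momenta. In terms of them, $L_{\sigma,a}=\ell_a/y_a$ with
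\begin{equation}
\ell_a(\lambda)=\gamma_a+\tfrac12\lambda(I_a\gamma_a-M_a)-\tfrac12\lambda^2I_1I_2P\,\delta_{a3} .
\end{equation}
Write $\delta=\delta(\sigma-\sigma')$ and $\delta'=\partial_\sigma\delta$. The nonzero brackets among $M,\gamma,P$ are
\[
\{M_a(\sigma),M_b(\sigma')\}=-\epsilon_{abc}M_c\,\delta,\qquad\{M_a(\sigma),\gamma_b(\sigma')\}=-\epsilon_{abc}\gamma_c\,\delta+\delta_{ab}\,\delta' .
\]
They give
\[
\{\ell_a(\lambda,\sigma),\ell_b(\eta,\sigma')\}=\epsilon_{abc}\Big[\frac{\lambda+\eta}2\gamma_c+\frac{\lambda\eta}4\big((I_a+I_b)\gamma_c-M_c\big)\Big]\delta-\frac{\lambda+\eta+\lambda\eta I_a}2\,\delta_{ab}\,\delta' .
\]
For distinct $a,b,c$ put $\tilde\ell_c=y_ay_b\,\ell_c/y_c$. This is a polynomial of degree at most two in $\lambda$. Because $I_3=I_1+I_2$, it begins as
\[
\tilde\ell_c=\gamma_c+\tfrac12\lambda\big((I_a+I_b)\gamma_c-M_c\big)+O(\lambda^2).
\]
The square bracket above therefore equals $[\eta^2\tilde\ell_c(\lambda)-\lambda^2\tilde\ell_c(\eta)]/[2(\eta-\lambda)]$. Similarly, $\lambda+\eta+\lambda\eta I_a=[\eta^2y_a^2(\lambda)-\lambda^2y_a^2(\eta)]/(\eta-\lambda)$.

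Dividing by $y_a(\lambda)y_b(\eta)$, and writing $L_1=L_\sigma(\lambda,\sigma)\otimes1$ and $L_2=1\otimes L_\sigma(\eta,\sigma')$, we arrive at
\begin{gather}
\{L_1,L_2\}=\big([r_{12}(\lambda,\eta),L_1]-[r_{21}(\eta,\lambda),L_2]\big)\delta-\big(r_{12}(\lambda,\eta)+r_{21}(\eta,\lambda)\big)\delta',\nonumber\\
r_{12}(\lambda,\eta)=\frac{\eta^2}{2(\eta-\lambda)}\sum_{a=1}^3\frac{y_a(\lambda)}{y_a(\eta)}\,T_a\otimes T_a .
\end{gather}
This is a Maillet bracket. With the usual prescription for coinciding endpoints, such a bracket implies that the traces of the monodromy at any two values of the spectral parameter commute \cite{Mai}.

On rigid branes $L_\sigma$ does not depend on $\sigma$, so $L_\sigma^2$ determines the eigenvalues of the monodromy. Expanding (\ref{LaxA}) around $\zeta=\Lambda=1$ and (\ref{LaxB}) around $\lambda=0$ gives
\begin{align*}
\text{(A)}\qquad L_\sigma^2&=\gamma^2+(\zeta-1)(M\cdot\gamma-2k\gamma^2)+\dots,\\
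\text{(B)}\qquad L_\sigma^2&=\gamma^2-\lambda\,M\cdot\gamma+\tfrac12\lambda^2(\widetilde K+I_3\,M\cdot\gamma)+\dots .
\end{align*}
In neither class can the spectral parameter be gauged away.

It remains to exhibit the additional integrals. In class (A), $M_3$ is conserved. Its Hamiltonian vector field is independent of that of $H$ wherever $(\omega\times\gamma)_3\ne0$, which holds generically on $\mathcal V$. So $M_3$ is an additional integral.

Class (B) with $I_1=I_2$ is contained in (A). For $I_1\ne I_2$, the polynomial $\widetilde K$ defined by (\ref{Kt}) is conserved by (\ref{Ktdot}). It equals $\frac12\rho^2+O(\alpha)$ on $\mathcal Z$, where $\Phi$ is generically a submersion, so it is independent of $\Phi$. This completes the proof of the theorem.

\subsection{Newton-Cartan $D0$ branes}

The double null reduction of \cite{Roy} sets $u=\sigma$ and $g=g(\tau)$. Then $G_{\sigma\sigma}=0$ and $G_{\tau\sigma}=\omega_3$, and (\ref{SPi}) becomes
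\begin{equation}
\mathcal L_{D0}=-T_1\sqrt{1+\Pi^2}\,\big(|\omega_3|+b\cdot\omega\big).
\end{equation}
For $\omega_3>0$ this is proportional to $q\cdot\omega$, where $q$ is again the vector $\z+b$. The equation of motion is $q\times\omega=0$. If $q\ne0$, every trajectory runs along an orbit of the one-parameter subgroup generated by $q$. If $q=0$, the action vanishes and the curve is arbitrary. For $\omega_3<0$ one replaces $q$ by $p$.

A second natural definition is the null reduction of a point-like brane at fixed momentum $P\neq0$. It gives the massive TNC particle
\begin{equation}
\mathcal L=\frac P2\,\frac{I_1\omega_1^2+I_2\omega_2^2}{\omega_3}-P\,m\cdot\omega .
\end{equation}
Its equations are (\ref{kir}) with $\gamma=w=0$, which describe a Zhukovsky-Volterra gyrostat. On $T^*SU(2)$, the functions $H$, $K$ and one component of the left Noether charge are independent and in involution.

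With either definition the $D0$ brane is solvable on every background (\ref{metric}), (\ref{flux}).

\section{Summary and final remarks}

Among all invariant backgrounds on $SU(2)\times R$ with a null $R$ direction, the $D1$ brane is integrable exactly in classes (A) and (B). Class (A) contains the background of \cite{Roy}, for which (\ref{LaxA}) is a Lax connection with a free spectral parameter and no restriction on the embedding. Class (B) has three distinct moments $I_1$, $I_2$, $I_1+I_2$ when $I_1\neq I_2$, and it needs its flux: the same metric with $k=b=0$ is not integrable.

Integrability can depend on the electric flux. For $I_1\ne I_2$ it requires $(\Pi b_3^{NS}+b_3^{RR})^2=1+\Pi^2$, which has at most two solutions. For example, take the metric of class (B) with $I_1\neq I_2$, no RR flux, $k^{NS}=0$ and $b^{NS}=\beta\z$ with $|\beta|>1$. The brane is then integrable at $\Pi=\pm(\beta^2-1)^{-1/2}$ and at no other value.

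The $D0$ brane is solvable, and the NVE (\ref{nve}) is Liouvillian, even where the $D1$ brane is not integrable. Neither property can therefore establish the integrability of the $D1$ brane.

Our non-integrability statement concerns meromorphic integrals of the complexified rigid system, and makes no claim about real chaotic motion. The branes are probes, and we have not imposed the supergravity equations on the background. Whether class (B) extends to a type IIB solution remains open.

\end{document}
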